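\documentclass[reqno]{amsart}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ds}{\mathrm{d}s}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\dx}{\mathrm{d}x}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Monotone majorants and Fej\'er's theorem]{Monotone majorants of the signum function \\ and Fej\'er's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Carneiro and Littmann on the optimal monotone majorant of exponential type for the signum function. Both the sharp bound and the uniqueness of the majorant come from Fej\'er's theorem on Fourier series, applied to one auxiliary function, and no factorization is needed. We also shorten the application to the weighted Hilbert inequality.
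\end{abstract}

\maketitle

\section{Introduction}

We write $\E$ for the class of entire functions $F$ of \emph{exponential type at most} $2\pi$, meaning that $F(z)=O_\varepsilon\big(e^{(2\pi+\varepsilon)|z|}\big)$ for every $\varepsilon>0$. This class is preserved by differentiation, by taking primitives and by multiplication by polynomials. We call $F$ \emph{real entire} when $F(\R)\subset\R$. Our purpose is to give a simpler proof of the following result of Carneiro and Littmann \cite[Theorem 1]{CL}.

\begin{theorem}\label{Thm1}
Suppose that a real entire function $F$ has the following properties:
\begin{itemize}
\item[(i)] $F\in\E$;
\item[(ii)] $F\ge\sgn$ on $\R$;
\item[(iii)] $F'(x)\ge0$ for $x<0$, and $F'(x)\le0$ for $x>0$.
\end{itemize}
Then
\begin{equation}\label{main}
I(F):=\int_{-\infty}^{\infty}\big\{F(x)-\sgn(x)\big\}\,\dx\ge2.
\end{equation}
Exactly one such function has $I(F)=2$, namely
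\begin{equation}\label{defM}
M(z)=-1-2\int_{-\infty}^{z}\frac{\sin^2\pi s}{\pi^2s\,(s+1)^2}\,\ds.
\end{equation}
\end{theorem}

\noindent{\sc Remark:} The integrand in \eqref{defM} is entire. The path follows the negative real axis up to $0$, and may then be continued to $z$ in any way.

\smallskip

If (iii) is dropped, the minimum of $I(F)$ falls to $1$. This is a theorem of Beurling, for which we refer to Vaaler \cite{V}. The only proof of Theorem \ref{Thm1} known to us is the original one. It writes $-zF'(z)$ as a Hermitian square by Krein's factorization theorem, compares two applications of Poisson summation (justified by a theorem of Plancherel and P\'olya), and recovers the extremal factor from the Shannon--Whittaker formula.

The proof given here needs none of these results. Its starting point is that
\[
\varphi(x)=-(x+1)F'(x)
\]
has integral $I(F)-2$ and can be negative only in $(-1,0)$, an interval that contains no integer. The values $\varphi(n)\geq 0$ are the Fourier coefficients of a continuous periodic function whose value at the origin is $I(F)-2$. Fej\'er's theorem therefore gives \eqref{main}, and the same representation of $\varphi$ settles the case of equality. Apart from Fej\'er's theorem, we quote only the Paley--Wiener theorem and Fourier inversion.

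Several ingredients are borrowed. The identities \eqref{moments} below, and the idea of sampling $F'$ at the integers, come from \cite{CL}. Folding a Fourier transform from $[-1,1]$ onto $[0,1]$ is the device behind Vaaler's interpolation formula \cite[Theorem 9]{V}. The statement of our Lemma \ref{Lem3} is also known. Part (a) is a case of Poisson summation. Part (b), after a translation by $\frac12$, describes the extremizer in a sign problem that goes back to Logan \cite{L}; see Gorbachev, Ivanov and Tikhonov \cite{GIT} and Carneiro, Ismoilov and Ramos \cite[Theorem 2]{CIR}, who treat much more general versions using quadrature formulas. What we add is the reduction of Theorem \ref{Thm1} to this lemma through $\varphi$, together with a proof of both parts in a few lines.

\medskip

In \cite{CL} the function $M$ is used to prove the following form of an inequality of Montgomery and Vaughan \cite{MV}.

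\begin{corollary}[Weighted Hilbert inequality]\label{Cor2}
Given $N\ge2$ distinct real numbers $\lambda_1,\dots,\lambda_N$, let $\delta_n$ be the distance from $\lambda_n$ to the nearest of the others. With $C=2\pi$, all complex numbers $a_1,\dots,a_N$ satisfy
\begin{equation}\label{hilbert}
\Bigg|\sum_{m\neq n}\frac{a_m\overline{a}_n}{\lambda_m-\lambda_n}\Bigg|\le C\sum_{n=1}^N\frac{|a_n|^2}{\delta_n}.
\end{equation}
\end{corollary}

Smaller constants are available by other methods: Montgomery and Vaughan obtained $C=\frac32\pi$, and Preissmann \cite{P} lowered this to $C=(1.3154\ldots)\pi$. For $\lambda_n=n$ the best constant is Schur's value $\pi$, but Rodgers \cite{R} has recently shown that $C=\pi$ fails in general. We make no progress on the constant. We only observe that the argument of \cite{CL} becomes shorter when it, too, is written in terms of the derivative of the majorant.

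\section{The Fej\'er kernel and the weighted Hilbert inequality}

Throughout the note $e(x)=e^{2\pi ix}$ and $\widehat g(t)=\int_{-\infty}^\infty g(x)\,e(-xt)\,\dx$. The Fej\'er kernel $K(x)=(\sin\pi x)^2/(\pi x)^2$ has transform $\widehat K(t)=(1-|t|)_+$, and it is related to $M$ by $-xM'(x)=2K(x+1)$. The proof of Theorem \ref{Thm1} does not depend on this section.

\subsection{Proof of Corollary \ref{Cor2}}
Put $\lambda_{mn}=\lambda_m-\lambda_n$. For $s>0$ and either choice of sign,
\[
0\le\frac1s\int_{-\infty}^\infty K(sx\pm1)\,\bigg|\sum_{n\,:\,\delta_n\le s}a_n\,e(-\lambda_nx)\bigg|^2\dx
=\sum_{m,n\,:\,\delta_m,\delta_n\le s}\frac{a_m\overline a_n}{s^2}\Big(1-\frac{|\lambda_{mn}|}{s}\Big)_+e\Big(\pm\frac{\lambda_{mn}}{s}\Big).
\]
Integrate over $0<s<\infty$. A term with $m=n$ contributes $|a_n|^2/\delta_n$. For $m\ne n$ we have $|\lambda_{mn}|\ge\max(\delta_m,\delta_n)$, so the range of integration is $s\geq|\lambda_{mn}|$. The substitution $t=|\lambda_{mn}|/s$ gives the contribution
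\[
\frac{a_m\overline a_n}{|\lambda_{mn}|}\int_0^1(1-t)\,e(\pm t\sgn\lambda_{mn})\,\dt=\pm\frac{i}{2\pi}\,\frac{a_m\overline a_n}{\lambda_{mn}}.
\]
Thus
\[
\sum_{n=1}^N\frac{|a_n|^2}{\delta_n}\pm\frac{i}{2\pi}\sum_{m\ne n}\frac{a_m\overline a_n}{\lambda_m-\lambda_n}\ge0.
\]
The second sum is purely imaginary, and \eqref{hilbert} follows. \qed

\smallskip

\noindent{\sc Remark:} This is the positivity argument of \cite[Section 2]{CL} in integral form. The differences of dilates of $M$ that are summed there have been replaced by $-\partial_sM(sx)=2K(sx+1)/s$.

\section{Monotone majorants: Proof of Theorem \ref{Thm1}}

Besides Fourier inversion, we use two textbook results.

\smallskip

\noindent\emph{Paley--Wiener theorem} \cite[Theorem 19.3]{Ru}. If $g\in\E\cap L^2(\R)$, then $\widehat g=0$ almost everywhere outside $[-1,1]$.

\smallskip

\noindent\emph{Fej\'er's theorem} \cite[Chapter I, \S3]{K}. If $p$ is continuous on $[0,1]$ with $p(0)=p(1)$, and $c_n=\int_0^1p(t)\,e(nt)\,\dt$, then for every $t\in[0,1]$
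\[
p(t)=\lim_{N\to\infty}\sum_{|n|<N}\Big(1-\frac{|n|}{N}\Big)c_n\,e(-nt).
\]

\subsection{Folding the Fourier transform}

\begin{lemma}\label{Lem3}
Let $g\in\E$ be real entire and integrable on $\R$.
\begin{itemize}
\item[(a)] If $g(n)\ge0$ for all $n\in\Z$, then $\int_{-\infty}^\infty g(x)\,\dx=\sum_{n\in\Z}g(n)$.
\item[(b)] If $g\ge0$ on $\R\setminus(-1,0)$ and $\int_{-\infty}^\infty g(x)\,\dx=0$, then $g(z)$ is a constant multiple of $\dfrac{\sin^2\pi z}{z(z+1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\int_0^1g(z+s)\,\ds$ belongs to $\E$, and it is bounded and integrable on $\R$, hence square integrable. Its transform is $\widehat g(t)\int_0^1e(st)\,\ds$, where the second factor has isolated zeros. Since $\widehat g$ is continuous, the Paley--Wiener theorem shows that $\widehat g(t)=0$ for $|t|\ge1$. By Fourier inversion,
\begin{equation}\label{fold}
g(x)=\int_0^1\big\{\widehat g(t)+e(-x)\,\widehat g(t-1)\big\}\,e(xt)\,\dt\qquad(x\in\R).
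\end{equation}

(a) The function $p(t)=\widehat g(t)+\widehat g(t-1)$ has $p(0)=p(1)=\widehat g(0)$, and its coefficients are $c_n=g(n)$ by \eqref{fold}. Apply Fej\'er's theorem at $t=0$ and use monotone convergence.

(b) Part (a) forces $g(n)=0$ for all $n\in\Z$. Hence $p=0$ on $[0,1]$, and \eqref{fold} becomes
\begin{equation}\label{half}
g(x)=\big(1-e(-x)\big)\int_0^1\widehat g(t)\,e(xt)\,\dt.
\end{equation}
In particular, $g'(n)=2\pi i\int_0^1\widehat g(t)\,e(nt)\,\dt$ for $n\in\Z$. Every integer $n\ne-1,0$ is a local minimum of $g$, so these coefficients vanish for $n\neq -1,0$. As $\widehat g(0)=\widehat g(1)=0$, Fej\'er's theorem gives $\widehat g(t)=c\,(1-e(t))$ on $[0,1]$ for some constant $c$. Inserting this in \eqref{half}, we get
\[
g(x)=c\,\frac{\big(1-e(-x)\big)\big(e(x)-1\big)}{2\pi i\,x(x+1)}=\frac{2ic}{\pi}\,\frac{\sin^2\pi x}{x(x+1)}.\qedhere
\]
\end{proof}

\subsection{The lower bound}
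Let $F$ be as in Theorem \ref{Thm1}. We may assume that $I(F)<\infty$. On each half-line $F-\sgn$ is then monotone and integrable, so $F(\pm\infty)=\pm1$. These limits and (iii) show that $F'\in L^1(\R)$, and that $F(x)-\sgn(x)$ equals $\int_{-\infty}^x|F'(s)|\,\ds$ for $x<0$ and $\int_x^\infty|F'(s)|\,\ds$ for $x>0$. With Tonelli's theorem we obtain
\begin{equation}\label{moments}
\int_{-\infty}^\infty F'(x)\,\dx=2\qquad\text{and}\qquad I(F)=\int_{-\infty}^\infty|xF'(x)|\,\dx=-\int_{-\infty}^\infty xF'(x)\,\dx.
\end{equation}
Thus $\varphi(z)=-(z+1)F'(z)$ belongs to $\E\cap L^1(\R)$ and has integral $I(F)-2$. By (iii), $\varphi\ge0$ on $\R\setminus(-1,0)$, and in particular on $\Z$. Lemma \ref{Lem3}(a) now yields
\[
I(F)-2=\sum_{n\in\Z}\varphi(n)\ge0,
\]
which is \eqref{main}.

\subsection{The case of equality}
The function
\[
M'(z)=-\frac{2\sin^2\pi z}{\pi^2z\,(z+1)^2}
\]
lies in $\E$, is $O(|x|^{-3})$ on $\R$, and has the signs required in (iii). Both $M'(x)$ and $-xM'(x)$ equal $2$ at $x=-1$ and vanish at all other integers, so both have integral $2$ by Lemma \ref{Lem3}(a). The first integral shows that $M(\pm\infty)=\pm1$, and then (ii) follows from (iii). The second, together with \eqref{moments}, shows that $I(M)=2$. So $M$ satisfies (i)--(iii) and attains the bound.

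Conversely, if $I(F)=2$, then $\varphi$ has integral zero, and Lemma \ref{Lem3}(b) says that $F'$ is a constant multiple of $M'$. Both derivatives have integral $2$, so they coincide. Since $F(-\infty)=M(-\infty)=-1$, we conclude that $F=M$. \qed

\end{document}
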